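\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BR}{\bar{\mathbb{R}}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{Saddle functions without subgradients\\ in non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Rockafellar proved in 1970 that the operator associated with a closed
  proper saddle function on a product of two Banach spaces is maximal
  monotone if one of the spaces is reflexive. We show that this
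  hypothesis is necessary. For any two non-reflexive spaces there is a
  continuous biaffine function, on a product of bounded closed convex
  sets, whose operator is empty.

  Our positive results use the test of Marques Alves and Svaiter, which
  compares the conjugate of a convex representation with the duality
  product in the bidual. For a saddle function with bounded domain, the
  amount by which this test fails equals the duality gap of a game.

  The same construction gives, on every non-reflexive space, a maximal
  monotone operator which is neither of type (ANA) nor strongly maximal.
  This solves Simons' problem on type (ANA). On $\ell^1$, type (ANA) fails
  even for a densely defined linear operator.
  \\
  \\
  2020 Mathematics Subject Classification: 47H05, 49J35, 49J52, 46B10.
  \\
  \\
  Key words: Saddle functions, maximal monotone operators, bidual,
  reflexivity, duality gap, almost negative alignment.
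\end{abstract}

\section{Introduction}

Throughout, $X$ and $Y$ are real Banach spaces, each regarded as a subspace
of its bidual, and $Z=X\times Y$. We write $z=(x,y)$, $z^*=(x^*,y^*)$ and
$z^{**}=(x^{**},y^{**})$. All duality products are denoted by
$\inner{\cdot}{\cdot}$ or by $\pi$. An operator $T:X\tos X^*$ is identified
with its graph. Two points $(x,x^*)$, $(s,s^*)$ are \emph{monotonically
related} if
\[
  \inner{s-x}{s^*-x^*}\geq 0 .
\]
The operator $T$ is \emph{monotone} if any two of its points are so related,
and \emph{maximal monotone} if, in addition, no larger subset of
$X\times X^*$ is monotone.

A \emph{saddle function} is a function $K:X\times Y\to\BR$ which is convex
in the first variable and concave in the second. Its monotone operator
$T_K:Z\tos Z^*$ is defined as follows: $z^*\in T_K(z)$ if $K(x,y)$ is finite
and
\begin{equation}
  \label{eq:TK}
  \begin{aligned}
    K(u,y)&\geq K(x,y)+\inner{u-x}{x^*}, &&\forall u\in X,\\
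    K(x,v)&\leq K(x,y)-\inner{v-y}{y^*}, &&\forall v\in Y.
  \end{aligned}
\end{equation}
Up to the sign of $y^*$, this is the subdifferential of $K$. The
inequalities say that $z$ is a saddle point of
\[
  K_{z^*}(u,v)=K(u,v)-\inner{u}{x^*}+\inner{v}{y^*}.
\]
Let $\cl_1K(\cdot,y)$ be the supremum of the continuous affine minorants of
$K(\cdot,y)$, and let $\cl_2K(x,\cdot)$ be the infimum of the continuous
affine majorants of $K(x,\cdot)$. The following notions are Rockafellar's.

\begin{definition}
  A saddle function $K$ is \emph{closed} if $\cl_1\cl_2K=\cl_1K$ and
  $\cl_2\cl_1K=\cl_2K$. Its \emph{domain} is
  $\dom K=\dom_1K\times\dom_2K$, where
  \[
    \dom_1K=\{x\mid \cl_2K(x,\cdot)<\infty\},\qquad
    \dom_2K=\{y\mid \cl_1K(\cdot,y)>-\infty\}.
  \]
  It is \emph{proper} if $\dom K\neq\emptyset$.
\end{definition}

The basic example comes from a continuous convex-concave function
$L:C_0\times D_0\to\R$, where $C_0\subset X$ and $D_0\subset Y$ are
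non-empty, closed and convex. Put
\begin{equation}
  \label{eq:ext}
  K(x,y)=
  \begin{cases}
    L(x,y), & x\in C_0,\ y\in D_0,\\
    -\infty, & x\in C_0,\ y\notin D_0,\\
    +\infty, & x\notin C_0.
  \end{cases}
\end{equation}
Then $\cl_2K=K$, while $\cl_1K$ equals $K$ for $y\in D_0$ and $-\infty$ for
$y\notin D_0$. Hence $K$ is closed and proper, with domain $C_0\times D_0$.

The subdifferential of a proper lower semicontinuous convex function is
maximal monotone in every Banach space~\cite{RockSub}. For a closed proper
saddle function, Rockafellar~\cite{RockSaddle} proved that $T_K$ is maximal
monotone under the assumption that $X$ or $Y$ is reflexive. The question
studied here is the following.
\begin{quotation}
  \noindent
  Does Rockafellar's theorem on saddle functions hold without reflexivity?
  If not in general, for which pairs $X$, $Y$ does it hold?
\end{quotation}
Operators of saddle functions were studied further by
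Gossez~\cite{GosSaddle}, Krauss~\cite{Krauss} and Simons~\cite{SimBook}. The
closest earlier work we know is that of Thibault and Zlateva~\cite{ThZl}. In
arbitrary Banach spaces, they proved that $T_K$ is non-empty and maximal
monotone for the class of partially ball weakly inf-compact saddle
functions. Thus a compactness assumption in one variable remains. We will
show that without such an assumption $T_K$ can be empty, in every pair of
spaces not covered by Rockafellar's theorem.

Our positive results use the work of Marques Alves and
Svaiter~\cite{MASunique} on uniqueness of extensions to the bidual. For
$h:X\times X^*\to\BR$, the conjugate is defined on $X^*\times X^{**}$ by
\[
  h^*(x^*,x^{**})=\sup_{(s,s^*)\in X\times X^*}
  \inner{s}{x^*}+\inner{s^*}{x^{**}}-h(s,s^*).
\]
For $T$ maximal monotone, let $\mathcal S_T$ be the largest convex lower
semicontinuous function which is at most $\pi$ on $T$~\cite{BuSv}. The
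condition used in~\cite{MASunique} is
\begin{equation}
  \label{eq:NI}
  (\mathcal S_T)^*\geq\pi\quad\text{on } X^*\times X^{**}.
\end{equation}
It is equivalent to Simons' \emph{type (NI)}~\cite{SimRange,MASold}, and we
use this name for it. The idea we borrow is to compare a conjugate with the
duality product on the whole bidual. Our first theorem evaluates this
comparison for a convex function $h_K$ which represents $T_K$. Define
\begin{equation}
  \label{eq:FG}
  \begin{gathered}
    F(x,y^*)=\sup_{v\in Y}\ \inner{v}{y^*}+K(x,v),\qquad
    G(y,x^*)=\sup_{u\in X}\ \inner{u}{x^*}-K(u,y),\\
    h_K(z,z^*)=F(x,y^*)+G(y,x^*).
  \end{gathered}
\end{equation}

\begin{theorem}
  \label{th:gap}
  Let $K$ be a closed proper saddle function with bounded domain. For every
  $z^*\in Z^*$, both terms of the duality gap
  \[
    \gamma_K(z^*)=\inf_x\sup_y K_{z^*}(x,y)-\sup_y\inf_x K_{z^*}(x,y)
  \]
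  are finite, and
  \begin{equation}
    \label{eq:gap}
    \inf_{z\in Z}\,(h_K-\pi)(z,z^*)=\gamma_K(z^*)
    =\max_{z^{**}\in Z^{**}}(\pi-h_K^*)(z^*,z^{**}).
  \end{equation}
  Moreover, the following conditions are equivalent:
  \begin{enumerate}
  \item $\gamma_K$ vanishes identically;
  \item $T_K$ is maximal monotone of type (NI);
  \item the range of $T_K$ is norm dense in $Z^*$.
  \end{enumerate}
\end{theorem}

By~\eqref{eq:gap}, a single point $(z^*,z^{**})$ at which $h_K^*<\pi$
excludes $z^*$ from the range of $T_K$. We will construct a function for
which such a point exists over \emph{every} $z^*$. It is a sum of infinitely
many independent games without a value, whose strategy sets shrink faster
than their gaps. No continuous linear perturbation can close all these gaps.

This leads to the main result. A closed convex set is \emph{boundedly weakly
compact} if its intersection with every closed ball is weakly compact.

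\begin{theorem}
  \label{th:main}
  Let $C\subset X$ and $D\subset Y$ be non-empty closed convex sets, and let
  $\mathcal K$ be the class of closed proper saddle functions with domain
  contained in $C\times D$. The following conditions are equivalent:
  \begin{enumerate}
  \item $C$ or $D$ is boundedly weakly compact;
  \item $T_K$ is maximal monotone of type (NI) for every $K\in\mathcal K$;
  \item $T_K$ is maximal monotone for every $K\in\mathcal K$;
  \item $T_K\neq\emptyset$ for every $K\in\mathcal K$.
  \end{enumerate}
  If they fail, then $T_K=\emptyset$ for some $K\in\mathcal K$ of the
  form~\eqref{eq:ext}, with $C_0$, $D_0$ bounded and $L$ bounded, jointly
  continuous and affine in each variable.

  In particular, the conclusion of Rockafellar's theorem holds on
  $X\times Y$ if and only if $X$ or $Y$ is reflexive.
\end{theorem}

The sufficiency of item 1 for maximality is a result of the kind found
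in~\cite{RockSaddle,ThZl}. The main point of the theorem is its necessity.

The construction also applies to two properties which are known for all
operators of type (NI); see~\cite{SimBook} for their background.

\begin{definition}
  \label{def:ana}
  Let $T:X\tos X^*$ be maximal monotone. It is of \emph{type (ANA)} (almost
  negative alignment) if for every $(x,x^*)\notin T$ there are
  $(s_n,s_n^*)\in T$ with $s_n\neq x$, $s_n^*\neq x^*$ and
  \[
    \frac{\inner{s_n-x}{s_n^*-x^*}}{\norm{s_n-x}\,\norm{s_n^*-x^*}}
    \longrightarrow -1 .
  \]
  It is \emph{strongly maximal} if $T\cap A\neq\emptyset$ whenever each
  point of $T$ is monotonically related to some point of $A$, and $A$ has
  one of the forms
  \begin{enumerate}
  \item[(a)] $A=\{x\}\times B^*$, with $B^*\subset X^*$ convex and
    weak$^*$ compact;
  \item[(b)] $A=B\times\{x^*\}$, with $B\subset X$ convex and weakly
    compact.
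  \end{enumerate}
\end{definition}

Simons asked whether every maximal monotone operator is of type
(ANA)~\cite[Problem 11.10]{SimDens}, and whether every one is strongly
maximal~\cite[Problem 5.9]{SimSurvey}. Recently Yang~\cite{Yang} disproved
Rockafellar's sum conjecture on spaces having a subspace or a quotient
isomorphic to $c_0$ or $\ell^1$, and Bo\c t~\cite{Bot} gave an explicit
operator which is not of type (FPV). The radial bound
in~\cite[Theorem 1(iii)]{Yang} already implies that Yang's operators violate
case (a) of strong maximality. The next theorem treats type (ANA) and both
cases of strong maximality, in every Banach space.

\begin{theorem}
  \label{th:ana}
  If $X$ is not reflexive, there is a maximal monotone $T:X\tos X^*$ with
  the following properties.
  \begin{enumerate}
  \item For every $\varepsilon>0$ there is $(x,x^*)\notin T$ such that
    \[
      \inner{s-x}{s^*-x^*}\geq-\varepsilon\norm{s-x}\,\norm{s^*-x^*},
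      \qquad\forall (s,s^*)\in T .
    \]
  \item Strong maximality fails both in case (a) and in case (b), with $B^*$
    and $B$ line segments.
  \end{enumerate}
  Consequently, a Banach space is reflexive if and only if all its maximal
  monotone operators are of type (ANA), and if and only if all of them are
  strongly maximal.
\end{theorem}

By item 1, no equivalent norm makes this operator of type (ANA).

Bauschke and Simons~\cite{BaSi} proved that linear maximal monotone
operators are strongly maximal, and that they are of type (ANA) when
everywhere defined. Our last result shows that a dense domain is not enough.

\begin{theorem}
  \label{th:linear}
  For every $\varepsilon>0$ there are a densely defined, single-valued,
  linear maximal monotone operator $T$ from $\ell^1$ to $\ell^\infty$ and a
  point $x\notin\dom T$ such that
  \[
    |\inner{s-x}{Ts}|\leq\varepsilon\norm{s-x}\,\norm{Ts},
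    \qquad\forall s\in\dom T .
  \]
  For $\varepsilon<1$, this operator is not of type (ANA).
\end{theorem}

\section{Preliminary results}
\label{sec:pre}

Apart from standard functional and convex analysis, we rely on three known
results. The first one is due to Marques Alves and Svaiter. Its ``if'' part
is in~\cite[Theorem 1.1]{MASunique}, and the rest
is~\cite[Theorems 3.4 and 4.2]{MASbr} together
with~\cite[Theorem 1.2]{MASold}.

\begin{theorem}[\cite{MASbr,MASunique,MASold}]
  \label{th:mas}
  Let $h:X\times X^*\to\BR$ be convex and lower semicontinuous, with
  $h\geq\pi$, and let $T$ be the set where $h=\pi$. Then $h^*\geq\pi$ on
  $X^*\times X^{**}$ if and only if $T$ is maximal monotone of type (NI).

  In this case, if $\varepsilon>0$ and
  $h(x,x^*)<\inner{x}{x^*}+\varepsilon^2$, there is $(s,s^*)\in T$ with
  $\norm{s-x}<\varepsilon$ and $\norm{s^*-x^*}<\varepsilon$.
\end{theorem}

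The second one is needed only for the last sentence of
Theorem~\ref{th:ana}. Simons states it for quasidense operators, which among
maximal monotone operators are exactly those of type (NI).

\begin{theorem}[\mbox{\cite[Section 11]{SimDens}, \cite[Section 6]{SimQuasi}}]
  \label{th:simons}
  A maximal monotone operator of type (NI), in particular any maximal
  monotone operator on a reflexive space, is of type (ANA) and strongly
  maximal.
\end{theorem}

The third one is a selection theorem of Kadec and Pe\l czy\'nski.

\begin{theorem}[\mbox{\cite[Theorem 1.5.6]{AlKa}}]
  \label{th:kp}
  A bounded subset of a Banach space which is bounded away from $0$ and is
  not relatively weakly compact contains a basic sequence.
\end{theorem}

The passage from $K$ to its partial conjugates $F$ and $G$ goes back
to~\cite{RockSaddle}. We include a proof of the facts we need.

\begin{lemma}
  \label{lm:h}
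  Let $K$ be a closed proper saddle function. Then $F$ and $G$ are proper,
  convex and lower semicontinuous, and
  \begin{equation}
    \label{eq:conj}
    F(x,y^*)=G^*(y^*,x),\qquad G(y,x^*)=F^*(x^*,y).
  \end{equation}
  The projection of $\dom F$ on $X$ is $\dom_1K$, and that of $\dom G$ on
  $Y$ is $\dom_2K$. Moreover, $h_K\geq\pi$, with equality exactly on $T_K$,
  and
  \begin{equation}
    \label{eq:hstar}
    h_K^*(z^*,z^{**})=F^*(x^*,y^{**})+G^*(y^*,x^{**}).
  \end{equation}
\end{lemma}
\begin{proof}
  The functions $G(y,\cdot)$ and $F(x,\cdot)$ are the conjugates of
  $K(\cdot,y)$ and $-K(x,\cdot)$. Therefore
  \[
    \cl_1K(x,y)=\sup_{u^*}\ \inner{x}{u^*}-G(y,u^*),\qquad
    -\cl_2K(x,y)=\sup_{v^*}\ \inner{y}{v^*}-F(x,v^*),
  \]
  which gives the statement on domains. The function $F$ depends only on
  $\cl_2K=\cl_2\cl_1K$, so $K$ may be replaced by $\cl_1K$ in its
  definition. This gives the first identity in~\eqref{eq:conj}. Replacing
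  $K$ by $\cl_2K$ in the definition of $G$ gives the second. Hence $F$ and
  $G$ are convex and lower semicontinuous. As $K$ is proper, neither is
  identically $+\infty$, so by~\eqref{eq:conj} neither takes the value
  $-\infty$.

  By~\eqref{eq:FG},
  \[
    \inner{x}{x^*}-G(y,x^*)\leq K(x,y)\leq F(x,y^*)-\inner{y}{y^*}.
  \]
  Thus $h_K\geq\pi$. Equality holds if and only if $K(x,y)$ is finite and
  the suprema in~\eqref{eq:FG} are attained at $v=y$ and $u=x$, which
  is~\eqref{eq:TK}. Finally, \eqref{eq:hstar} holds because $F$ and $G$
  depend on separate variables.
\end{proof}

\section{Weak compactness and games without a value}
\label{sec:games}

We first place a copy of the positive cone $\ell^1_+$ of $\ell^1$ in an
arbitrary non-reflexive space. This use of basic sequences is known from
fixed point theory; see, for instance,~\cite{DJP}.

\begin{lemma}
  \label{lm:embed}
  Let $C\subset X$ be a closed convex set which contains $0$ and is not
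  boundedly weakly compact, and let $J$ be a countably infinite set. There
  is an injective bounded linear map $\iota:\ell^1(J)\to X$ such that
  \begin{enumerate}
  \item each coordinate $p\mapsto p_j$ has the form
    $p\mapsto\inner{\iota p}{x^*}$ with $x^*\in X^*$;
  \item $\iota$ maps $\ell^1_+(J)$ homeomorphically onto a closed subset of
    $X$;
  \item $\iota p\in C$ whenever $p\in\ell^1_+(J)$ and $\norm{p}_1\leq2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may take $J=\N=\{1,2,\dots\}$. By the Eberlein--\v Smulian theorem, $C$
  contains a bounded sequence $(c_j)$ with no weak cluster point. It is not
  weakly null, so after passing to a subsequence there is $\sigma\in X^*$
  with $\inner{c_j}{\sigma}\geq2$ for all $j$. By Theorem~\ref{th:kp}, we
  may also assume that $(c_j)$ is basic. Put
  \[
    b_j=\frac{c_j}{\inner{c_j}{\sigma}},\qquad \iota p=\sum_jp_jb_j .
  \]
  Then $(b_j)$ is a bounded basic sequence, $\inner{b_j}{\sigma}=1$ and
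  $2b_j\in C$. Item 3 follows because $C$ is closed, convex and contains
  $0$. Item 1, and with it injectivity, follows by extending the coefficient
  functionals of $(b_j)$ to $X$.

  For item 2, suppose that $p^m\in\ell^1_+$ and $\iota p^m\to x$. Then $x$
  has a basis expansion $\sum_jp_jb_j$, with $p_j=\lim_mp^m_j\geq0$.
  Applying $\sigma$ we get
  \[
    \sum_jp_j=\inner{x}{\sigma}=\lim_m\sum_jp_j^m .
  \]
  Hence $p\in\ell^1_+$ and $x=\iota p$. By dominated convergence,
  \[
    \norm{p^m-p}_1=2\sum_j(p_j-p_j^m)^++\sum_jp_j^m-\sum_jp_j
    \longrightarrow0 .\qedhere
  \]
\end{proof}

For $a,b\in\ell^1(\N)$ let
\[
  w(a,b)=\sum_{i,j}\sgn(j-i)\,a_ib_j .
\]
On probability vectors this is the classical game in which the larger
integer wins; see Wald~\cite{Wald}. Its matrix is also that of Gossez's skew
operator~\cite{GosRange}. We have $|w(a,b)|\leq\norm{a}_1\norm{b}_1$. If
$e_i$ denotes the $i$-th unit vector, then
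\begin{equation}
  \label{eq:wald}
  \lim_{i\to\infty}w(a,e_i)=\norm{a}_1,\qquad
  \lim_{i\to\infty}w(e_i,b)=-\norm{b}_1,\qquad\forall a,b\in\ell^1_+(\N).
\end{equation}

Let $I=\{0\}\cup(\N\times\N)$. An element $p\in\ell^1(I)$ consists of a
number $p_0$ and of blocks $p_n=(p_{n,i})_i\in\ell^1(\N)$, $n\geq1$. Define
\begin{equation}
  \label{eq:k}
  \begin{gathered}
    P=\{p\in\ell^1_+(I)\mid \norm{p_n}_1=4^{-n}p_0,\ \forall n\geq1\},\\
    k(p,q)=\sum_{n\geq1}8^n\,w(p_n,q_n),\qquad p,q\in P .
  \end{gathered}
\end{equation}
The set $P$ is a closed convex cone, and $\norm{p}_1=\frac43p_0$ on $P$. The
$n$-th term of the series is at most $2^{-n}p_0q_0$ in absolute value. So
$k$ is jointly continuous on $P\times P$ and $|k(p,q)|\leq p_0q_0$. It is
additive and positively homogeneous in each variable, and $k(p,q)=-k(q,p)$.

The $n$-th block has size of order $4^{-n}$ and a duality gap of order
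$2^{-n}$. The next lemma exploits this difference.

\begin{lemma}
  \label{lm:amplify}
  Let $p,q\in P$ and let $a,b\in\ell^\infty(I)$ have norm at most $M$. For
  every $n\geq1$,
  \begin{multline*}
    \sup\big\{k(p,q')-k(p',q)+\inner{p'-p}{a}+\inner{q'-q}{b}\big\}\\
    \geq 2\cdot2^{-n}p_0q_0-2M\,4^{-n}(p_0+q_0),
  \end{multline*}
  where the supremum is taken over $p',q'\in P$ with $p'_0=p_0$ and
  $q'_0=q_0$.
\end{lemma}
\begin{proof}
  Let $p^i$ and $q^i$ be obtained from $p$ and $q$ by replacing the $n$-th
  blocks with $4^{-n}p_0e_i$ and $4^{-n}q_0e_i$. These are admissible
  choices of $p'$, $q'$, and
  \[
    \norm{p^i-p}_1+\norm{q^i-q}_1\leq2\cdot4^{-n}(p_0+q_0).
  \]
  In $k(p,q^i)-k(p^i,q)$ all blocks except the $n$-th cancel. Hence,
  by~\eqref{eq:wald},
  \[
    k(p,q^i)-k(p^i,q)=2^n\big[q_0\,w(p_n,e_i)-p_0\,w(e_i,q_n)\big]
    \longrightarrow2\cdot2^{-n}p_0q_0
  \]
  as $i\to\infty$.
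\end{proof}

For Theorem~\ref{th:ana} we also need linear minorants of $k(\cdot,q)$ which
involve only finitely many coordinates. For $m\geq1$ and $p,q\in P$ define
\begin{equation}
  \label{eq:km}
  k_m(p,q)=-p_0q_0+\sum_{n=1}^m\sum_{i=1}^m
  8^n\big(w(e_i,q_n)+4^{-n}q_0\big)\,p_{n,i}.
\end{equation}

\begin{lemma}
  \label{lm:km}
  For $p,q\in P$, the sequence $k_m(p,q)$ is non-decreasing and converges to
  $k(p,q)$. It vanishes if $p=0$ or $q=0$.
\end{lemma}
\begin{proof}
  The terms of the double sum are non-negative, since
  $|w(e_i,q_n)|\leq4^{-n}q_0$. Their sum over all $n$ and $i$ is
  \[
    \sum_{n\geq1}\big(8^nw(p_n,q_n)+2^{-n}p_0q_0\big)=k(p,q)+p_0q_0 .
  \]
  The last assertion is immediate from~\eqref{eq:km}.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
  Let $\dom_1K$ and $\dom_2K$ lie in the balls of radius $R$ about the
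  origin, and put
  \begin{align*}
    \alpha(x^*,y^*)&=\inf_x\ F(x,y^*)-\inner{x}{x^*}
      =\inf_x\sup_yK_{z^*}(x,y),\\
    \beta(x^*,y^*)&=\inf_y\ G(y,x^*)-\inner{y}{y^*}
      =-\sup_y\inf_xK_{z^*}(x,y).
  \end{align*}
  By~\eqref{eq:conj}, $F(x,\cdot)$ is a supremum of affine functions with
  slopes in $\dom_2K$. It is therefore finite and $R$-Lipschitz for
  $x\in\dom_1K$, and it is identically $+\infty$ for other $x$. Since $F$
  has a continuous affine minorant and $\dom_1K$ is bounded, $\alpha$ is
  finite. It is $R$-Lipschitz in each variable. The same holds for $\beta$.
  Thus $\gamma_K=\alpha+\beta$ is finite and continuous, and the first
  equality in~\eqref{eq:gap} follows from the definition of $h_K$.

  As $F$ is convex, so is $\alpha(x^*,\cdot)$. Its conjugate at $y^{**}$ is
  \[
    \sup_{x,v^*}\ \inner{x}{x^*}+\inner{v^*}{y^{**}}-F(x,v^*)
    =F^*(x^*,y^{**}).
  \]
  A continuous convex function has a subgradient at every point. Hence,
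  arguing in the same way for $\beta(\cdot,y^*)$,
  \begin{align*}
    \alpha(x^*,y^*)&=\max_{y^{**}}\ \inner{y^*}{y^{**}}-F^*(x^*,y^{**}),\\
    \beta(x^*,y^*)&=\max_{x^{**}}\ \inner{x^*}{x^{**}}-G^*(y^*,x^{**}).
  \end{align*}
  Adding these identities and using~\eqref{eq:hstar} we obtain the second
  equality in~\eqref{eq:gap}.

  Since $\gamma_K\geq0$, formula~\eqref{eq:gap} shows that item 1 is
  equivalent to $h_K^*\geq\pi$. By Lemma~\ref{lm:h} and
  Theorem~\ref{th:mas}, applied on $Z$, this is equivalent to item 2.

  Assume these conditions, and let $z^*\in Z^*$ and $\varepsilon>0$.
  By~\eqref{eq:gap} there is $z$ with
  $h_K(z,z^*)<\inner{z}{z^*}+\varepsilon^2$. Theorem~\ref{th:mas} then gives
  a point of the range of $T_K$ within $\varepsilon$ of $z^*$, which proves
  item 3. Conversely, $\gamma_K$ is continuous and, by~\eqref{eq:gap},
  vanishes on the range of $T_K$. So item 3 implies item 1.
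\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  To prove $1\Rightarrow2$, suppose that $D$ is boundedly weakly compact.
  The other case is obtained by exchanging the roles of $F$ and $G$. Let
  $K\in\mathcal K$. By Lemma~\ref{lm:h} and Theorem~\ref{th:mas}, it is
  enough to show that $h_K^*\geq\pi$ at each point $(z^*,z^{**})$.

  If $y^{**}=y\in D$, then~\eqref{eq:conj}, \eqref{eq:hstar} and the
  Fenchel--Young inequality give
  \[
    h_K^*(z^*,z^{**})=G(y,x^*)+G^*(y^*,x^{**})
    \geq\inner{y}{y^*}+\inner{x^*}{x^{**}}=\inner{z^*}{z^{**}}.
  \]
  Suppose that $y^{**}\notin D$. By the Krein--\v Smulian theorem, $D$ is
  weak$^*$ closed in $Y^{**}$. So there is $v^*\in Y^*$ with
  \[
    \inner{v^*}{y^{**}}>\lambda:=\sup_{v\in D}\inner{v}{v^*}.
  \]
  Take $(x_0,y_0^*)\in\dom F$. From~\eqref{eq:conj} and $\dom_2K\subset D$
  we get
  \[
    F(x_0,y_0^*+tv^*)\leq F(x_0,y_0^*)+t\lambda,\qquad\forall t\geq0 .
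  \]
  Letting $t\to\infty$ shows that $F^*(x^*,y^{**})=\infty$. Hence
  $h_K^*(z^*,z^{**})=\infty$, and item 2 follows.

  The implications $2\Rightarrow3\Rightarrow4$ are clear.

  Now suppose that item 1 fails. After a translation, $0\in C$ and $0\in D$.
  Lemma~\ref{lm:embed} provides maps $\iota_X:\ell^1(I)\to X$ and
  $\iota_Y:\ell^1(I)\to Y$ for $C$ and $D$. Let $P_1=\{p\in P\mid p_0=1\}$
  and define
  \[
    C_0=\iota_X(P_1),\qquad D_0=\iota_Y(P_1),\qquad
    L(\iota_Xp,\iota_Yq)=k(p,q).
  \]
  By that lemma, $C_0\subset C$ and $D_0\subset D$ are bounded, closed and
  convex, and $L$ is jointly continuous. It is affine in each variable and
  $|L|\leq1$. Let $K\in\mathcal K$ be given by~\eqref{eq:ext}.

  Fix $z^*\in Z^*$ and put $a=\iota_X^*x^*$, $b=\iota_Y^*y^*$ and
  $M=\max\{\norm{a}_\infty,\norm{b}_\infty\}$. If $z\notin C_0\times D_0$,
  then $h_K(z,z^*)=\infty$. If $z=(\iota_Xp,\iota_Yq)$ with $p,q\in P_1$,
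  then
  \[
    (h_K-\pi)(z,z^*)=\sup_{p',q'\in P_1}
    k(p,q')-k(p',q)+\inner{p'-p}{a}+\inner{q'-q}{b}.
  \]
  Choose $n$ with $2^n>2M$. By Lemma~\ref{lm:amplify} and~\eqref{eq:gap},
  \[
    \gamma_K(z^*)=\inf_z\,(h_K-\pi)(z,z^*)\geq2\cdot2^{-n}-4M\,4^{-n}>0 .
  \]
  By Lemma~\ref{lm:h}, $z^*$ is not in the range of $T_K$. As $z^*$ was
  arbitrary, $T_K=\emptyset$. This proves $4\Rightarrow1$ and the statement
  on the form of the example.

  For the last assertion take $C=X$ and $D=Y$. A Banach space is boundedly
  weakly compact exactly when it is reflexive.
\end{proof}

The next proof uses $k$ on the whole cone $P\times P$, placed inside a
single space. As in~\cite{Krauss}, the operator is obtained from a
skew-symmetric function by taking subgradients on the diagonal.

\begin{proof}[Proof of Theorem~\ref{th:ana}]
  Apply Lemma~\ref{lm:embed} with $C=X$ and with $J$ the disjoint union of
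  two copies of $I$. We identify $(p,q)\in\ell^1(I)\times\ell^1(I)$ with
  $\iota(p,q)\in X$. Then $W=P\times P$ is a closed convex cone in $X$, and
  every coordinate of $(p,q)$ is given by an element of $X^*$. For
  $x=(p,q)$ and $x'=(p',q')$ in $W$ put
  \[
    \omega(x,x')=k(p',q)-k(p,q')=k(p',q)+k(q',p),
  \]
  so that $\omega(x,x')=-\omega(x',x)$. Define
  \begin{align*}
    E&=\{(x,x^*)\in W\times X^*\mid
       \inner{x'}{x^*}\leq\omega(x,x'),\ \forall x'\in W\},\\
    T&=\{(x,x^*)\in E\mid\inner{x}{x^*}=0\}.
  \end{align*}
  Any two points $(x,x^*)$, $(s,s^*)$ of $E$ satisfy
  $\inner{s}{x^*}+\inner{x}{s^*}\leq\omega(x,s)+\omega(s,x)=0$. Therefore
  \begin{equation}
    \label{eq:ET}
    \inner{s-x}{s^*-x^*}\geq\inner{x}{x^*},\qquad
    \forall(x,x^*)\in E,\ (s,s^*)\in T .
  \end{equation}
  In particular, $T$ is monotone.

  For $x=(p,q)\in W$, formula~\eqref{eq:km} gives a finite linear
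  combination $A_m(x)\in X^*$ of coordinate functionals such that
  \[
    \inner{x'}{A_m(x)}=k_m(p',q)+k_m(q',p),\qquad\forall x'=(p',q')\in W .
  \]
  By Lemma~\ref{lm:km}, $(x,A_m(x))\in E$ and
  $\inner{x'}{A_m(x)}\to\omega(x,x')$ for all $x'\in W$. By the same lemma,
  $(x,A_m(x))\in T$ if $p=0$ or $q=0$.

  We claim that $T$ is maximal monotone. Let $(x,x^*)\in X\times X^*$ be
  monotonically related to every point of $T$. Since $T$ is a cone which
  contains the origin and on which $\pi$ vanishes,
  \begin{equation}
    \label{eq:polar}
    \inner{x}{x^*}\geq0,\qquad
    \inner{s}{x^*}+\inner{x}{s^*}\leq0,\quad\forall(s,s^*)\in T .
  \end{equation}
  The set $T(0)$ is the polar cone of $W$. So~\eqref{eq:polar} and the
  bipolar theorem give $x\in W$. Next let $s\in W$ be of the form $(p',0)$
  or $(0,q')$. Taking $s^*=A_m(s)$ in~\eqref{eq:polar} and letting
  $m\to\infty$, we get
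  \[
    \inner{s}{x^*}\leq-\omega(s,x)=\omega(x,s).
  \]
  By additivity this holds for all $s\in W$, that is, $(x,x^*)\in E$. Then
  $0\leq\inner{x}{x^*}\leq\omega(x,x)=0$, so $(x,x^*)\in T$. The claim is
  proved.

  Now let $(s,s^*)\in T$, with $s=(p,q)$. By the definition of $T$,
  \[
    k(p,q')-k(p',q)+\inner{(p',q')-(p,q)}{s^*}\leq0,\qquad
    \forall p',q'\in P .
  \]
  Lemma~\ref{lm:amplify}, with $(a,b)=\iota^*s^*$, gives
  $p_0q_0\leq2^{-n}M(p_0+q_0)$ for all $n$. Hence $p_0q_0=0$, that is,
  \begin{equation}
    \label{eq:axes}
    ((p,q),s^*)\in T\quad\Longrightarrow\quad p=0\ \text{ or }\ q=0 .
  \end{equation}

  To choose the test points, let $u,v\in P$ be given by $u_0=v_0=1$,
  $u_n=4^{-n}e_1$ and $v_n=4^{-n}e_2$. Put
  \[
    x=(v,v),\qquad x_m^*=A_m(x),\qquad d_1=(u,0),\qquad d_2=(0,u).
  \]
  Let $\xi_1,\xi_2\in X^*$ give the coordinates $q_0$ and $p_0$ of $(p,q)$,
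  respectively. For $m\geq2$, formula~\eqref{eq:km} yields
  $k_m(v,v)=-2^{-m}$ and $k_m(u,v)=1-2^{1-m}$. Thus
  $\inner{d_j}{x_m^*}\geq\frac12$ for $j=1,2$ and, by~\eqref{eq:ET},
  \begin{equation}
    \label{eq:small}
    \inner{s-x}{s^*-x_m^*}\geq-2^{1-m},\qquad\forall(s,s^*)\in T .
  \end{equation}
  Given $(s,s^*)\in T$ with $s=(p,q)$, take $j=1$ if $q=0$ and $j=2$
  otherwise. In the second case $p=0$, by~\eqref{eq:axes}. In both cases
  $\inner{s}{\xi_j}=0$ and $\inner{d_j}{s^*}\leq\omega(s,d_j)=0$. Therefore
  \begin{equation}
    \label{eq:far}
    \inner{x-s}{\xi_j}=1,\qquad
    \inner{d_j}{x_m^*-s^*}\geq\tfrac12,\quad\forall m\geq2 .
  \end{equation}
  So $x$ is not in the domain of $T$, and $x_m^*$ is not in its range.
  Moreover, $\norm{s-x}\,\norm{s^*-x_m^*}\geq c$ for a constant $c>0$
  independent of $m\geq2$ and of $(s,s^*)\in T$. Item 1 now follows
  from~\eqref{eq:small}, with $x^*=x_m^*$ and $2^{1-m}\leq c\,\varepsilon$.

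  For item 2, combine~\eqref{eq:small} and~\eqref{eq:far} with $m=2$. For
  each $(s,s^*)\in T$ there is $j\in\{1,2\}$ such that
  \[
    \inner{s-x}{s^*-(x_2^*+\xi_j)}\geq0,\qquad
    \inner{s-(x+d_j)}{s^*-x_2^*}\geq0 .
  \]
  Hence each point of $T$ is monotonically related to some point of each of
  the sets
  \[
    \{x\}\times[x_2^*+\xi_1,\,x_2^*+\xi_2],\qquad
    [x+d_1,\,x+d_2]\times\{x_2^*\}.
  \]
  Neither set meets $T$, which proves item 2. The final equivalences follow
  from items 1 and 2 and Theorem~\ref{th:simons}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
  Fix $m\geq1$ with $5\cdot2^{-m}\leq\varepsilon$. Let
  $V=\R\times\ell^1(\mathbb Z)$, with the norm $|a|+\norm{p}_1$, and write
  $\Sigma p=\sum_ip_i$. Define a bounded linear map $S:V\to V^*$ by
  \[
    S(a,p)=\Big(\Sigma p,\
    \Big(4^m\sum_j\sgn(j-i)\,p_j-a\Big)_{i\in\mathbb Z}\Big).
  \]
  It is skew, that is, $\inner{v}{Sv}=0$ for all $v\in V$. The $i$-th entry
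  of its second component tends to $\mp4^m\Sigma p-a$ as $i\to\pm\infty$.
  Hence
  \begin{equation}
    \label{eq:S}
    \norm{S(a,p)}\geq4^m|\Sigma p|+|a| .
  \end{equation}
  Let $X$ be the $\ell^1$-sum of a sequence of copies of $V$, which is
  isometric to $\ell^1$. For $s=(s_n)_{n\geq1}\in X$ put
  \[
    Ts=(4^nSs_n)_{n\geq1},\qquad
    \dom T=\{s\in X\mid\sup\nolimits_n4^n\norm{Ss_n}<\infty\}.
  \]
  This operator is linear and densely defined, and $\inner{s}{Ts}=0$ on
  $\dom T$. So it is monotone.

  Let $(y,y^*)$ be monotonically related to every point of $T$. Testing
  against all real multiples of a vector with the single non-zero block $v$
  in position $n$, we obtain
  \[
    \inner{v}{y_n^*}=-4^n\inner{y_n}{Sv}=4^n\inner{v}{Sy_n},\qquad
    \forall v\in V .
  \]
  Thus $y_n^*=4^nSy_n$ for all $n$, so $y\in\dom T$ and $y^*=Ty$. Therefore
  $T$ is maximal monotone.

  Let $x\in X$ have blocks $x_n=(2^{-n},0)$. Since $4^n\norm{Sx_n}=2^n$, we
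  have $x\notin\dom T$. Take $s\in\dom T$, with blocks $s_n=(a_n,p_n)$, and
  put
  \[
    t_n=\Sigma p_n,\qquad r=\norm{s-x},\qquad\rho=\norm{Ts}.
  \]
  Then $\inner{s-x}{Ts}=-\sum_n2^nt_n$ and $\sum_n|t_n|\leq r$.
  By~\eqref{eq:S},
  \[
    |a_n|\leq4^{-n}\rho,\qquad|t_n|\leq4^{-n-m}\rho .
  \]
  Let $N$ be the least positive integer with $2^N\geq2\rho$. For $n\geq N$
  we have $|a_n|\leq2^{-n-1}$, and so
  \[
    r\geq\sum_{n\geq N}|a_n-2^{-n}|\geq2^{-N}.
  \]
  It follows that
  \[
    \sum_{n\geq1,\ n>N-m}2^n|t_n|\leq4^{-m}\rho\,2^{m-N}\leq2^{-m}\rho r .
  \]
  If there are indices with $1\leq n\leq N-m$, then $N\geq2$, and the
  minimality of $N$ gives $2^N<4\rho$. In that case
  \[
    \sum_{1\leq n\leq N-m}2^n|t_n|\leq2^{N-m}r\leq4\cdot2^{-m}\rho r .
  \]
  Adding the two estimates we get
  $|\inner{s-x}{Ts}|\leq5\cdot2^{-m}\rho r\leq\varepsilon\rho r$. For
  $\varepsilon<1$, the condition defining type (ANA) thus fails at
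  $(x,0)\notin T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlKa}
F.~Albiac and N.~J. Kalton.
\newblock {\em Topics in Banach Space Theory}.
\newblock Graduate Texts in Mathematics 233. Springer, New York, 2006.

\bibitem{BaSi}
H.~H. Bauschke and S.~Simons.
\newblock Stronger maximal monotonicity properties of linear operators.
\newblock {\em Bull. Austral. Math. Soc.}, 60:163--174, 1999.

\bibitem{Bot}
R.~I. Bo\c t.
\newblock Failure of Rockafellar's sum conjecture via an explicit non-(FPV)
  operator.
\newblock arXiv:2609.13906, 2026.

\bibitem{BuSv}
R.~S. Burachik and B.~F. Svaiter.
\newblock Maximal monotone operators, convex functions and a special family
  of enlargements.
\newblock {\em Set-Valued Anal.}, 10:297--316, 2002.

\bibitem{DJP}
T.~Dom\'{\i}nguez Benavides, M.~A. Jap\'on Pineda, and S.~Prus.
\newblock Weak compactness and fixed point property for affine mappings.
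\newblock {\em J. Funct. Anal.}, 209:1--15, 2004.

\bibitem{GosRange}
J.-P. Gossez.
\newblock On the range of a coercive maximal monotone operator in a
  nonreflexive Banach space.
\newblock {\em Proc. Amer. Math. Soc.}, 35:88--92, 1972.

\bibitem{GosSaddle}
J.-P. Gossez.
\newblock On the subdifferential of a saddle function.
\newblock {\em J. Funct. Anal.}, 11:220--230, 1972.

\bibitem{Krauss}
E.~Krauss.
\newblock Maximal monotone operators and saddle functions I.
\newblock {\em Z. Anal. Anwend.}, 5:333--346, 1986.

\bibitem{MASbr}
M.~Marques Alves and B.~F. Svaiter.
\newblock Br\o ndsted-Rockafellar property and maximality of monotone
  operators representable by convex functions in non-reflexive Banach
  spaces.
\newblock {\em J. Convex Anal.}, 15:693--706, 2008.

\bibitem{MASunique}
M.~Marques Alves and B.~F. Svaiter.
\newblock Maximal monotone operators with a unique extension to the bidual.
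\newblock {\em J. Convex Anal.}, 16:409--421, 2009. Cited as in the preprint
  of May 2008, arXiv:0805.4604.

\bibitem{MASold}
M.~Marques Alves and B.~F. Svaiter.
\newblock A new old class of maximal monotone operators.
\newblock {\em J. Convex Anal.}, 16:881--890, 2009. arXiv:0805.4597.

\bibitem{RockSaddle}
R.~T. Rockafellar.
\newblock Monotone operators associated with saddle-functions and minimax
  problems.
\newblock In {\em Nonlinear Functional Analysis}, Proc. Sympos. Pure Math.
  18, Part 1, pages 241--250. Amer. Math. Soc., Providence, 1970.

\bibitem{RockSub}
R.~T. Rockafellar.
\newblock On the maximal monotonicity of subdifferential mappings.
\newblock {\em Pacific J. Math.}, 33:209--216, 1970.

\bibitem{SimRange}
S.~Simons.
\newblock The range of a monotone operator.
\newblock {\em J. Math. Anal. Appl.}, 199:176--201, 1996.

\bibitem{SimBook}
S.~Simons.
\newblock {\em From Hahn-Banach to Monotonicity}.
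\newblock Lecture Notes in Mathematics 1693. Springer, second edition, 2008.

\bibitem{SimDens}
S.~Simons.
\newblock ``Densities'' and maximal monotonicity I.
\newblock arXiv:1407.1100, 2014.

\bibitem{SimQuasi}
S.~Simons.
\newblock Quasidense monotone multifunctions.
\newblock {\em Set-Valued Var. Anal.}, 26:5--26, 2018. arXiv:1612.02500.

\bibitem{SimSurvey}
S.~Simons.
\newblock Quasidensity: a survey and some examples.
\newblock arXiv:1711.06165, 2017.

\bibitem{ThZl}
L.~Thibault and N.~Zlateva.
\newblock Partially ball weakly inf-compact saddle functions.
\newblock {\em Math. Oper. Res.}, 30:404--419, 2005.

\bibitem{Wald}
A.~Wald.
\newblock Generalization of a theorem by v.~Neumann concerning zero sum two
  person games.
\newblock {\em Ann. of Math.}, 46:281--286, 1945.

\bibitem{Yang}
W.~Yang.
\newblock Nonmaximal sums of maximally monotone operators under
  Rockafellar's constraint qualification.
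\newblock arXiv:2609.10487, 2026.

\end{thebibliography}
\end{document}
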